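\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmI}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Conn}{Conn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fU}{\mathfrak U}

\begin{document}
\title{Weil's theorem for convergent isocrystals on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
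We determine which vector bundles on a smooth projective $p$-adic curve
carry a convergent connection, that is, one of maximal radius of
convergence.  After a complete extension of the ground field, such a
connection exists exactly when all indecomposable summands have degree zero.
The convergent connections are then Zariski dense among all connections on
the bundle.  In particular, every semistable bundle of degree zero on a curve
with good reduction underlies a convergent isocrystal.  There is no
restriction on the prime, the rank, or the reduction of the bundle.  A
supersingular elliptic curve shows that a finite extension does not suffice.
\end{abstract}

\maketitle

\section*{Introduction}
Let $X$ be a smooth projective curve over a complete non-archimedean field
$K$ of mixed characteristic $(0,p)$.  When $X$ has good reduction, a
convergent isocrystal on the special fibre is the same as a vector bundle on
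$X$ with a connection whose Taylor series has radius of convergence $1$.  The
condition on the radius makes sense for any reduction type, and it forces the
horizontal sections to converge on every open disc in $X^{\mathrm{an}}$
(Section~\ref{sec:conventions}).  We ask which vector bundles carry such a
\emph{convergent} connection.

By Weil's theorem \cite{Wei38,Ati57}, a bundle has a connection if and only
if its indecomposable summands have degree zero.  Convergence is a much
stronger requirement on a connection: nilpotence of the $p$-curvature is only
the first of infinitely many conditions that it imposes.  Nevertheless, it
imposes no further condition on the bundle.

\begin{thmI}\label{main}
Let $X$ be a smooth, projective, geometrically connected curve of genus
$g\geq1$ over $K$, and let $E$ be a vector bundle on $X$.  The following
are equivalent:
\begin{enumerate}
\item every indecomposable summand of $E_{\overline K}$ has degree zero;
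\item $E$ admits a connection;
\item for every $\lambda<1$, the bundle $E$ admits a connection of radius
      greater than $\lambda$ over a finite extension of $K$;
\item $E$ admits a convergent connection over a complete extension of $K$.
\end{enumerate}
If they hold, no nonzero polynomial on the affine space of connections on $E$
vanishes at all the connections in \textup{(4)}.
\end{thmI}

The theorem applies to all semistable bundles of degree zero.  For them it is
a crystalline counterpart of the existence statement of
Narasimhan--Seshadri \cite{NS65}, with convergence in place of unitarity
(Corollary~\ref{cor:isocrystals}).

The proof is a minimum principle.  To a connection which is not convergent,
Proposition~\ref{prop:symbol} attaches a nonzero point of the Hitchin base of
the special fibre.  This point can be read off from a single Taylor
coefficient, uniformly in bounded families.  The radius is therefore
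controlled by $d$ polynomials, where $d$ is the dimension of the relevant
part of the Hitchin base.  On the other hand, the connections on a fixed
bundle have at least $d$ moduli (Proposition~\ref{prop:dimension}), and a
Chern class computation bounds these moduli in terms of the radius
(Proposition~\ref{prop:moderate}).  If the radius stayed away from $1$, the
$d$ polynomials would give a finite morphism from a $d$-dimensional affinoid
to a $d$-dimensional polydisc which misses the origin.

Our starting point is the study of isocrystals without Frobenius structure by
Langer--Zhang \cite{LZ26}.  They show that on proper geometrically unibranch
varieties the objects of finite monodromy come from finite \'etale covers.
On a lifted curve, these account for only countably many bundles.  Further
convergent connections come from Frobenius divided modules \cite{Ber12}, from
canonical liftings \cite{Moc96}, from periodic Higgs bundles \cite{LSZ19},
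and from the fixed points of Frobenius counted in \cite{AY26}.  Those
constructions do not allow one to prescribe an arbitrary bundle in
characteristic zero.  The closest earlier result known to us is due to
Faltings \cite{Fal83} and van der Put--Reversat \cite{PR86}.  They show that
semistable bundles of degree zero on a Mumford curve come from
representations of the Schottky group, which gives (4) in that case.  The
\'etale parallel transport of Deninger--Werner \cite{DW05} is a different
$p$-adic analogue of \cite{NS65}; it assumes potentially strongly semistable
reduction.

Several ingredients have precedents.  Our point of the Hitchin base is a
higher-level form of the characteristic polynomial of the $p$-curvature
\cite{LP01}, and locally it is akin to Xiao's refined radii \cite{Xia12}.
Matching the number of parameters with the number of $p$-curvature equations
goes back, modulo $p$, to Dwork \cite{Dwo90} and Mochizuki \cite{Moc96}.  The
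saturation of lattices in Section~\ref{sec:symbols} follows
G\'erard--Levelt \cite{GL73}.  Lemma~\ref{lem:chern} is related to Simpson's
question whether his Lagrangian leaves are closed \cite{Sim10}.

Example~\ref{ex:supersingular} shows that the extension in (4) cannot in
general be finite.  We do not know whether the completed algebraic closure of
$K$ always suffices.

\section{Conventions and the radius of convergence}
\label{sec:conventions}

Let $C$ be the completed algebraic closure of $K$, with valuation ring
$\cO_C$ and residue field $k$.  We normalize $|p|=p^{-1}$ and put
$\kappa=p^{-1/(p-1)}$.  Unless stated otherwise, $X$ and $E$ are regarded
over $C$.  The rank of $E$ is $r\geq1$.

Fix a strictly semistable formal model $\fX$ of $X$ such that the dualizing
sheaf $\omega$ of $\fX_k$ has nonnegative degree on every component.  It is
obtained from a minimal semistable model by subdividing nodes; see
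\cite{BL85}.  Put
\[
   B_r=\bigoplus_{i=1}^rH^0(\fX_k,\omega^{i}),
   \qquad d(r)=r^2(g-1)+1 .
\]
By Riemann--Roch, $\dim B_r=d(r)$ if $g\geq2$ or $r=1$.  We write points of
$B_r$ as polynomials $Y^r+b_1Y^{r-1}+\dots+b_r$, so that they can be
multiplied.

A \emph{chart} is an affine open $\fU\subset\fX$ with an \'etale morphism to
$\operatorname{Spf}\cO_C\langle t,s\rangle/(ts-c)$, where $0\neq c\in\cO_C$,
and a basis of $E$ on the generic fibre $\fU_C$.  Every closed point $x$ lies
in a chart.  Indeed, on $\fU_C$ the bundle is a sum of line bundles attached
to divisors.  After shrinking $\fU$, all points $P$ of these divisors
specialize to $x$, and each of them is cut out by $t-t(P)$.  We fix a finite
cover by charts.  On a chart, $\dlog t$ generates $\omega$.  The operators
\[
   \partial=t\frac{d}{dt},\qquad
   \partial_n=\binom{\partial}{n}=\frac{t^n}{n!}\frac{d^n}{dt^n}
\]
preserve $\cO(\fU)$, because the substitution $t\mapsto t(1+h)$ lifts to
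$\cO(\fU)[[h]]$.

Each component $y$ of $\fX_k$ defines an absolute value $|\cdot|_y$ on
$C(X)$, with value group $|C^\times|$.  Let $H=H_y$ be the completion,
$H^\circ$ its valuation ring and $\widetilde H=k(y)$ its residue field.  The
supremum norm on $\fU_C$ is the maximum of the $|\cdot|_y$ over the
components meeting $\fU$, and its unit ball is $\cO(\fU)$.  For each $y$ we
fix the coordinate $t$ of some chart meeting $y$.  We may take $t\in C(X)$
with $|t|_y=1$; its reduction is a separating element of $\widetilde H$.

Let $M$ be a finite-dimensional $H$-vector space with a connection, and put
$D_n=\binom{\nabla_\partial}{n}$.  These operators commute and satisfy
\begin{equation}\label{eq:leibniz}
   D_n(fv)=\sum_{i=0}^n\partial_i(f)\,D_{n-i}(v).
\end{equation}
A \emph{lattice} is a finitely generated, hence free, $H^\circ$-submodule
spanning $M$.  It defines a norm on $M$ and an operator norm on bounded
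$C$-linear maps.  The number
\[
   \rho(M)=\min\bigl\{1,\ \liminf_n\|D_n\|^{-1/n}\bigr\}
\]
does not depend on the lattice.  Let $t'$ be the coordinate of another chart,
with operators $\partial'_n$ and $D'_n$.  Taylor's formula gives
$\sum D'_nh^n=\sum\varphi(h)^iD_i$, where
$\varphi(h)=\sum_{n\geq1}t^{-1}\partial'_n(t)h^n\in H^\circ[[h]]$.  Hence
\begin{equation}\label{eq:coordinate}
   D'_n\in u^nD_n+\sum_{i<n}H^\circ D_i,
   \qquad u=\frac{\dlog t}{\dlog t'}\in(H^\circ)^\times ,
\end{equation}
and $\rho(M)$ does not depend on the coordinate either.

The \emph{radius} of a connection $\nabla$ on $E$ is
$\rho(\nabla)=\min_y\rho(E\otimes H_y)$, and $\nabla$ is \emph{convergent}
if $\rho(\nabla)=1$.  Over a complete extension of $C$ we use the base change
of $\fX$.  For a chart, let $G_n$ be the matrix whose columns are the images
of the basis vectors under the operator $D_n$ of that chart.  By
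\eqref{eq:leibniz}, convergence means that $|G_n|\lambda^n\to0$ on every
chart, for every $\lambda<1$.  If $\fX$ is smooth, this is the condition
defining convergent isocrystals \cite[2.2.13]{Ber96}.  In general, every open
disc in $X^{\mathrm{an}}$ avoids the skeleton \cite[Ch.~4]{Ber90}.  It thus
lies in a disc parametrized by $t=t(P)(1+h)$, $|h|<1$, in some chart, and the
series $\sum G_n(P)h^n$ trivializes a convergent connection there.

\section{Adapted lattices and symbols}
\label{sec:symbols}

Fix a component $y$ and a module $M$ of rank $r$ as above.  For
$\rho\in|C^\times|$ with $\rho<1$, put
\[
   w_a=w_a(\rho)=\max\{1,\kappa\rho^{-p^a}\}\qquad(a\geq0),
\]
and let $m(\rho)$ be the least $a$ with $w_a>1$.  A lattice is
\emph{$\rho$-adapted} if $\|D_{p^a}\|\leq w_a$ for all $a$.  For any lattice
we put $v_a=\max_{n<p^a}\|D_n\|$.

For $j\in\mathbb Z$, the polynomial $\binom{x-j}{n}-\binom xn$ is an integral
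combination of the $\binom xi$ with $i<n$.  Cutting a falling factorial into
blocks of length $p^a$ therefore gives
\begin{equation}\label{eq:recursion}
   D_{p^{a+1}}=c_a\prod_{i=0}^{p-1}(D_{p^a}+R_{a,i}),
   \qquad c_a=\frac{(p^a!)^p}{p^{a+1}!},\quad |c_a|=p,
\end{equation}
where the $R_{a,i}$ are integral combinations of the $D_n$ with $n<p^a$.

\begin{lem}\label{lem:estimates}
Let $m\geq0$ and suppose that $\gamma=\kappa\rho^{-p^m}\geq1$.  If a lattice
satisfies $\|D_{p^a}\|\leq1$ for $a<m$ and $\|D_{p^m}\|\leq\gamma$, then it
is $\rho$-adapted, and
\[
   v_m\leq1,\qquad v_a\leq p^{m-a}\gamma^{-1}w_a\quad(a\geq m),\qquad
   \|D_n\|\leq\rho^{-n}\quad(n\geq0).
\]
\end{lem}
\begin{proof}
If $n=bp^a+e$ with $b<p$ and $e<p^a$, then $\binom xn$ is a $p$-adic unit
times $\binom{x-bp^a}{e}\prod_{i<b}\binom{x-ip^a}{p^a}$.  With
$u_a=\max\{v_a,\|D_{p^a}\|\}$, this and \eqref{eq:recursion} give
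\[
   \|D_n\|\leq u_a^b\max_{i\leq e}\|D_i\|,\qquad
   v_{a+1}\leq u_a^{p-1}v_a,\qquad \|D_{p^{a+1}}\|\leq p\,u_a^p .
\]
We have $w_{a+1}=pw_a^p$ for $a\geq m$, and $w_a\leq\rho^{-p^a}$ for all $a$.
The assertions follow by induction.
\end{proof}

Let $L$ be $\rho$-adapted, put $m=m(\rho)$ and
$\widetilde L=L\otimes\widetilde H$.  For each $\rho$, fix $\mu_m\in C$ with
$|\mu_m|=w_m$, and set $\mu_{a+1}=c_a\mu_a^p$.  Thus $|\mu_a|=w_a$ for
$a\geq m$.  Let $\Psi_a$ be the endomorphism of $\widetilde L$ induced by
$D_{p^a}/\mu_a$.  Since $v_a<w_a$, it is $\widetilde H$-linear by
\eqref{eq:leibniz}, and $\Psi_{a+1}=\Psi_a^p$ by \eqref{eq:recursion}.

\begin{lem}\label{lem:local-symbol}
There are $\beta_1,\dots,\beta_r\in\widetilde H$ such that
\[
   \det(Y-\Psi_a)=Y^r+\sum_i\beta_i^{p^a}Y^{r-i}\qquad(a\geq m).
\]
We have $\rho(M)\geq\rho$, with equality if $\Psi_m$ is not nilpotent.
\end{lem}
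\begin{proof}
The operator $\sum_{n<p^m}D_nh^n$ is an automorphism of
$\widetilde L[h]/(h^{p^m})$, semilinear for the ring automorphism
$\sum_{n<p^m}\partial_nh^n$.  It commutes with $\Psi_m$.  The coefficients of
$\det(Y-\Psi_m)$ are therefore killed by $\partial_n$ for $0<n<p^m$, so they
are $p^m$-th powers in $\widetilde H$.  The relation $\Psi_{a+1}=\Psi_a^p$
gives the formula for all $a$.  Lemma~\ref{lem:estimates} gives
$\rho(M)\geq\rho$.  If $\Psi_m$ is not nilpotent, then
$\|D_{p^a}\|=\kappa\rho^{-p^a}$ for all $a\geq m$, whence equality.
\end{proof}

The uniformity in the next statement is what allows us to work in families.

\begin{prop}[Existence of adapted lattices]\label{prop:lattice}
Given $r$, $\delta>1$ and $\lambda<1$, there is an integer $c$ with the
following property.  Let $L_0\subset M$ be a lattice with
$\|D_1\|\leq\delta$, and let $\rho_1\in|C^\times|$ with $\rho_1\leq\lambda$.
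Then $\rho=\min\{\rho(M),\rho_1\}$ lies in $|C^\times|$, and there is a
$\rho$-adapted lattice $L$ with $L_0\subset L\subset p^{-c}L_0$.  If
$\rho<\rho_1$, then $L$ can be chosen so that $\Psi_{m(\rho)}$ is not
nilpotent.
\end{prop}

\begin{proof}
We may assume that $\delta\in|C^\times|$.  By Lemma~\ref{lem:estimates},
$L_0$ is adapted to $\min\{\kappa/\delta,\rho_1\}$.  We enlarge the lattice
step by step.

Suppose that $L$ is $\rho$-adapted for some $\rho<\rho_1$.  Put $m=m(\rho)$,
$\gamma=w_m(\rho)$, and
\[
   \gamma'=\max\bigl\{1,\ \gamma p^{-1/(2pr)},\ \kappa\rho_1^{-p^m}\bigr\}
   <\gamma .
\]
Let $T=D_{p^{m+1}}/\mu_{m+1}$, and let $T_0$ be the $H$-linear map which
agrees with $T$ on a basis of $L$.  Both have norm at most $1$, and
$\|T-T_0\|\leq p^{-1}$ by \eqref{eq:leibniz} and Lemma~\ref{lem:estimates}.
Let $s_0\leq1$ be the largest absolute value of an eigenvalue of $T_0$.  Put
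\[
   s=\max\{s_0,(\gamma'/\gamma)^p\}\geq p^{-1/(2r)},\qquad
   \gamma''=\gamma s^{1/p}\geq\gamma' .
\]
Choose $\alpha\in C$ with $|\alpha|^p=s$, and set
\[
   \xi=\frac{D_{p^m}}{\alpha\mu_m},\qquad \tau=\frac{T}{\alpha^p},\qquad
   \tau_0=\frac{T_0}{\alpha^p}.
\]

The characteristic polynomial of $\tau_0$ has coefficients in $H^\circ$.
Hence $N=\sum_{i<r}\tau_0^iL$ is a $\tau_0$-stable lattice between $L$ and
$\alpha^{-p(r-1)}L$.  We have
\begin{equation}\label{eq:perturbation}
   \|\tau^i-\tau_0^i\|_L\leq p^{-1}s^{-r}<1\quad(i\leq r),\qquad
   \|\tau-\tau_0\|_N\leq p^{-1}s^{-r}<1 .
\end{equation}
In particular, $N=\sum_{i<r}\tau^iL$ and $\tau^rL\subset N$.

Put $L_{(j)}=\sum_{i\leq j}\xi^iL$.  We claim that this is a lattice stable
under the $D_n$ with $n<p^m$.  Stability holds because these operators
preserve $L$ and commute with $\xi$.  Suppose that $L_{(j)}$ is a lattice.
Since $|\alpha\mu_m|=\gamma''\geq1$, formula \eqref{eq:leibniz} gives
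$\xi(fv)-f\xi(v)\in L_{(j)}$ for $f\in H^\circ$ and $v\in L_{(j)}$.  Thus
$L_{(j+1)}$ is the $H^\circ$-module generated by a basis of $L_{(j)}$ and its
image under $\xi$.  This proves the claim.

By \eqref{eq:recursion}, $\tau$ is a monic polynomial of degree $p$ in $\xi$,
whose coefficients commute with $\xi$ and preserve every $L_{(j)}$.  Hence
$N\subset L_{(pr-p)}$ and
\[
   \xi^{pr}L\subset\tau^rL+L_{(pr-1)}\subset L_{(pr-1)} .
\]
The lattice $L''=L_{(pr-1)}$ is therefore stable under $\xi$.  By
Lemma~\ref{lem:estimates} it is $\rho''$-adapted, where $\rho''\leq\rho_1$ is
defined by $\kappa(\rho'')^{-p^m}=\gamma''$.  Moreover,
$L\subset L''\subset\alpha^{-pr}L\subset p^{-1}L$.

Suppose that $\gamma''>\gamma'$.  Then $s=s_0$, so the reduction of $\tau_0$
on $N$ is not nilpotent.  By \eqref{eq:perturbation}, $\|\tau^n\|_N=1$ for
all $n$.  We have $m(\rho'')=m$.  On $L''$ the operator $\tau$ is within
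$p^{-1}$ of a linear map, and it reduces to a nonzero multiple of
$\Psi_{m+1}$.  If $\Psi_{m+1}$ were nilpotent, $\tau^n$ would tend to zero.
So it is not, and $\rho(M)=\rho''$ by Lemma~\ref{lem:local-symbol}.  In this
case we stop.  We also stop if $\rho''=\rho_1$.

Otherwise we repeat the step with $L''$.  Each repetition either multiplies
$\rho$ by $p^{1/(2rp^{m+1})}$ or increases $m$.  As $\rho\leq\lambda$ bounds
$m$, the number of steps is bounded in terms of $r$, $\delta$ and $\lambda$.
\end{proof}

\begin{prop}[The symbol of a connection]\label{prop:symbol}
Let $\nabla$ be a connection on $E$, and let $\rho\in|C^\times|$ satisfy
$\rho\leq\rho(\nabla)$ and $\rho\leq\lambda<1$.  There are an integer $a_0$
and a unique $b=b(E,\nabla,\rho)\in B_r$ with the following property.  For
$a\geq a_0$ and every chart $\fU$ of the cover, with coordinate $t'$, the
polynomial $\det(Y-G_{p^a}/\mu_a)$ has coefficients in $\cO(\fU)$ and
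reduces to
\begin{equation}\label{eq:symbol}
   Y^r+\sum_i\bigl(b_i/(\dlog t')^i\bigr)^{p^a}Y^{r-i}.
\end{equation}
Moreover:
\begin{enumerate}
\item for fixed $E$ and fixed charts, $a_0$ depends only on $\lambda$ and on
      an upper bound for the $|G_1|$;
\item if $\rho=\rho(\nabla)$, then some $b_i$ is nonzero;
\item $b$ is multiplicative in short exact sequences of connections.
\end{enumerate}
\end{prop}

\begin{proof}
For each $y$, take a $\rho$-adapted lattice $L\subset E\otimes H_y$ from
Proposition~\ref{prop:lattice}, starting with the span of a chart basis.  Its
norm differs from the norms given by the chart bases by at most a factor
$c_1$, which depends only on the data in (1).

Let $S$ be the linear map which agrees with $u^{p^a}D_{p^a}$ on a basis of
$L$, with $u$ as in \eqref{eq:coordinate}.  By \eqref{eq:leibniz} and
\eqref{eq:coordinate}, $\|D'_{p^a}-S\|\leq v_a$.  The linear map $G$ with
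matrix $G_{p^a}$ agrees with $D'_{p^a}$ on the chart basis.  Hence
\[
   \|G-S\|\leq c_1^2v_a\leq c_1^2p^{m(\rho)-a}w_a<w_a
\]
for $a\geq a_0$, with $a_0\geq m(\rho)$ as in (1).  Thus $G/\mu_a$ preserves
$L$ and reduces to $u^{p^a}\Psi_a$.  By Lemma~\ref{lem:local-symbol}, its
characteristic polynomial reduces to \eqref{eq:symbol} at $y$, where
$b_i|_y=\beta_i(\dlog t)^i$.  These rational differentials do not depend on
the chart.

The coefficients of $\det(Y-G_{p^a}/\mu_a)$ are functions on $\fU_C$ of norm
at most $1$ at every $y$, so they lie in $\cO(\fU)$.  Therefore the $p^a$-th
power of $b_i/(\dlog t')^i$ is regular on $\fU_k$.  It follows that
$b_i/(\dlog t')^i$ is regular on each component and that its two values at a
node agree.  Hence $b\in B_r$.

The same computation applies to arbitrary $\rho$-adapted lattices, for large
$a$, and by \eqref{eq:symbol} it gives the same $b$.  For (2), choose $y$
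with $\rho(E\otimes H_y)=\rho$ and apply Proposition~\ref{prop:lattice} with
some $\rho_1>\rho$.  For (3), note that an adapted lattice induces adapted
lattices on a submodule and on the quotient.  Their reductions form an exact
sequence compatible with the $\Psi_a$.
\end{proof}

\section{Connections on a fixed bundle}
\label{sec:fixed-bundle}

Assume that $E$ has a connection $\nabla_0$; in particular, $\deg E=0$.  Let
\[
   A=\Conn(E)=\nabla_0+H^0(X,\End E\otimes\Omega^1_X).
\]
We write $\nabla_z$ and $\rho(z)$ for the connection and the radius at
$z\in A(C)$.  The matrices $G_n$ are polynomial in $z$.

We use Simpson's moduli space $\cM_r$ of connections of rank $r$
\cite[Thm.~4.7 and its proof]{Sim94}.  It is quasi-projective, and its points
are the semisimple connections.  Its construction as a GIT quotient provides
line bundles $N_1,N_2$ on $X$ and an ample line bundle $\Theta$ on $\cM_r$.
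For a family $\cE$ of connections, the pullback of $\Theta$ is functorially a
fixed power of
\[
   \mathcal L(\cE)=\det R\Gamma(X,\cE\otimes N_2)^{\chi(N_1)}\otimes
                   \det R\Gamma(X,\cE\otimes N_1)^{-\chi(N_2)} .
\]

A connection has \emph{type} $(r_i,m_i)_i$ if its semisimplification is
$\bigoplus V_i^{\oplus m_i}$, with pairwise nonisomorphic irreducible $V_i$
of ranks $r_i$.  There are finitely many types, and each defines a
constructible subset of $\cM_r$.  The type is therefore constant on a dense
open $A^\circ\subset A$.  For this generic type, put
\[
   d=\sum_id(r_i)=\dim\prod_iB_{r_i}.
\]
The second equality also holds for $g=1$, since then all $r_i$ equal $1$.

\begin{prop}[The number of moduli]\label{prop:dimension}
The image of $A\to\cM_r$ has dimension at least $d$.
\end{prop}

\begin{proof}
The statement is algebraic, so we may work over $\mathbb C$.  Let $\pi$ be
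the fundamental group of the Riemann surface.  For a representation $V$ of
$\pi$, the cup product and the trace define a symplectic form
$\langle\ ,\ \rangle$ on $H^1(\pi,\End V)$.  For $c\in\mathbb C[\pi]$, let
$f_c(V)=\tr(c\mid V)$, and let $\xi_c(V)\in H^1(\pi,\End V)$ correspond to
the differential of $f_c$.  Goldman's formula \cite[Section~3]{Gol86} reads
\begin{equation}\label{eq:goldman}
   \langle\xi_c(V),\xi_{c'}(V)\rangle=f_{[c,c']}(V),
\end{equation}
where $[c,c']$ is a combination of loops which does not depend on $V$ or on
its rank.  This is an intersection number of twisted $1$-cycles, and the
formula holds for reducible $V$ as well.

Let $\Sigma\subset\prod\cM_{r_i}$ be the manifold of tuples of pairwise
nonisomorphic irreducible connections.  The map
$(V_i)\mapsto\bigoplus V_i^{\oplus m_i}$ is quasi-finite.  Near a general
point $z\in A^\circ$, the map $A\to\cM_r$ thus lifts to a holomorphic map
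$\varphi$ with values in $\Sigma$.  Write $\varphi(z)=(V_i)$ and
$V=(E,\nabla_z)$.  Give the tangent space
\[
   \mathsf H=\bigoplus_iH^1(\pi,\End V_i),\qquad\dim\mathsf H=2d,
\]
the form $\sum m_i\langle\ ,\ \rangle$, and let $\mathsf T\subset\mathsf H$
be the image of $d\varphi$.  It suffices to show that $\mathsf T^\perp$ is
isotropic.

The differential of $\sum m_if_c(V_i)$ corresponds to
$\eta_c=(\xi_c(V_i))_i$.  We claim that $c\mapsto\eta_c$ is onto $\mathsf H$.
A vector orthogonal to its image is a deformation of $(V_i)$ over
$\mathbb C[\epsilon]/(\epsilon^2)$ which does not change
$\sum m_i\tr(\cdot\mid V_i)$.  By the theorems of Burnside and Nakayama, the
group algebra over $\mathbb C[\epsilon]$ surjects onto
$\prod\operatorname{Mat}_{r_i}(\mathbb C[\epsilon])$.  The kernel is the
radical of this trace form, so it is the same as for the constant
deformation.  The two deformations then differ by an automorphism of the
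product of matrix algebras which is the identity modulo $\epsilon$.  Such an
automorphism is inner, and the claim follows.

Let $\Lambda$ be the image of $T_zA=H^0(\End E\otimes\Omega^1_X)$ in
$H^1_{\mathrm{dR}}(X,\End V)=H^1(\pi,\End V)$.  It is isotropic, as there
are no holomorphic $2$-forms.  It is the cokernel of $\nabla_z$ on $H^0$, and
the quotient by it is the kernel of $\nabla_z$ on $H^1$.  These spaces are
Serre dual, so $\Lambda$ is Lagrangian.

Near $z$, we have $f_c=(\sum m_if_c(V_i))\circ\varphi$.  Hence
$\eta_c\in\mathsf T^\perp$ if and only if
$\xi_c(V)\in\Lambda^\perp=\Lambda$.  For two such elements $c,c'$, formula
\eqref{eq:goldman} gives
\[
   \langle\eta_c,\eta_{c'}\rangle=\sum_im_if_{[c,c']}(V_i)=f_{[c,c']}(V)
   =\langle\xi_c(V),\xi_{c'}(V)\rangle=0 .\qedhere
\]
\end{proof}

A sequence of connections on $E$ may go to infinity in $A$ while its radius
stays bounded below.  The next lemma controls such degenerations.

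\begin{lem}\label{lem:chern}
Let $T$ be a smooth projective curve over $C$, and let $T_0$ be an open
neighbourhood of a point $0\in T$.  Let $\cE$ be a vector bundle on
$X\times T$ which equals the pullback of $E$ away from $X\times0$.  If $\cE$
has a connection relative to $T$ on $X\times T_0$, then
$\deg\mathcal L(\cE)=0$.
\end{lem}
\begin{proof}
Decompose the Atiyah class of $\cE$ as $a_X+a_T$, according to
$\Omega^1_{X\times T}=\Omega^1_X\boxplus\Omega^1_T$.  Up to sign,
$\ch_2(\cE)$ is $\tr(a_X\cup a_T)\in H^2(X\times T,\Omega^2)=C$.

There are relative connections on $X\times T_0$ and, by means of $\nabla_0$,
on $X\times(T\smallsetminus0)$.  The class $a_X$ is the Mayer--Vietoris
boundary of their difference $\theta$.  Thus $a_X\cup a_T$ is the boundary of
the product of $\theta$ with the restriction of $a_T$ to
$X\times(T_0\smallsetminus0)$.  That restriction vanishes, because $\cE$ is
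pulled back from $X$ there.  Hence $\ch_2(\cE)=0$.

Since $\deg E=0$, the class $c_1(\cE)$ is numerically $e[X\times0]$ for some
integer $e$.  By Grothendieck--Riemann--Roch,
$\det R\Gamma(X,\cE\otimes N_j)$ has degree $e\chi(N_j)$, and the lemma
follows.
\end{proof}

We call a polynomial $f$ on $A$ \emph{moderate} if there are constants $c$
and $N$ such that $|f(z)|\leq c\,\rho(z)^{-N}$ for all $z\in A(C)$.  The
moderate polynomials form a $C$-algebra.

\begin{prop}[Moderate polynomials]\label{prop:moderate}
There are $d$ algebraically independent moderate polynomials on $A$.
\end{prop}

\begin{proof}
The tautological family on $A$ has constant underlying bundle.  So
$\mathcal L$ has a constant trivialization, and sections of powers of
$\Theta$ pull back to polynomials on $A$.  As $\Theta$ is ample,
Proposition~\ref{prop:dimension} shows that $d$ of them are algebraically
independent.  We prove that every such pullback $f$ is moderate.

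Fix $y$, and a basis $e_1,\dots,e_r$ of $E$ over $C(X)$.  Consider the
$r\times r$ minors of the matrix with columns $\nabla_{z,\partial}^ie_l$, for
$i\leq r-1$ and all $l$.  They lie in $C[A]\otimes_CC(X)$.  Let $(u_j)$ be
the finitely many nonzero polynomials that occur as their coefficients in a
$C$-basis of $C(X)$ containing $1$.  One of the $u_j$ equals $1$.  Let
$(u'_j)\supset(u_j)$ be defined likewise with $i\leq r$.

Choose a normal projective variety $\overline A$, birational to $A$, on which
$(u_j)$, $(u'_j)$ and $(1,f)$ generate invertible fractional ideals
$\cO(\Delta)$, $\cO(\Delta')$ and $\cO(\Delta_f)$.  The divisors
$\Delta'-\Delta$ and $\Delta_f$ are effective.  We claim that the support of
the first contains that of the second.

Take a point outside $\Delta'-\Delta$.  It is the image of $0$ under a map
from a smooth projective curve $T$ which meets an open set common to $A$ and
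$\overline A$.  We obtain a family of connections on $E$ over a punctured
neighbourhood of $0$.  The minimal orders at $0$ of the $u_j$ and of the
$u'_j$ agree.  Therefore, over the local ring of $X\times T$ at the generic
point of $X\times0$, the vectors $\nabla_\partial^ie_l$ with $i\leq r-1$ span
the same lattice as those with $i\leq r$.  This lattice is stable under
$\nabla_\partial$.  It defines a reflexive, hence locally free, modification
$\cE$ of the pullback of $E$ along $X\times0$, to which the relative
connection extends.  Thus $f$ is regular near $0$ as a section of a power of
$\mathcal L(\cE)$.  The constant trivialization of $\mathcal L(\cE)$ on
$T\smallsetminus0$ has order zero at $0$, by Lemma~\ref{lem:chern}.  So the
function $f$ has no pole at $0$, which proves the claim.

It follows that $N(\Delta'-\Delta)-\Delta_f$ is effective for some $N$.  The
Weil function of an effective divisor is bounded below
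\cite[Ch.~10]{Lan83}, so
\begin{equation}\label{eq:weil}
   |f(z)|\leq c\Bigl(\frac{\max_j|u'_j(z)|}{\max_j|u_j(z)|}\Bigr)^N .
\end{equation}
This holds on a dense Zariski open subset of $A(C)$, and then everywhere by
continuity.

It remains to bound the ratio.  By Proposition~\ref{prop:lattice}, the
spectral radius of $\nabla_\partial$ on $E\otimes H_y$ is at most
$\delta=\max\{1,\kappa/\rho(z)\}\leq\rho(z)^{-1}$.  Let
$\nabla_\partial^se_l+\sum_ia_i\nabla_\partial^{s-i}e_l=0$ be the relation of
least order over $H_y$.  The theorem of Christol--Dwork
\cite[Thm.~6.5.3]{Ked10} gives $|a_i|_y\leq\delta^i$.  For $\mu\in C$ with
$|\mu|=\delta$, the $H_y^\circ$-span of the $(\nabla_\partial/\mu)^ie_l$,
$i<s$, is then stable under $\nabla_\partial/\mu$.  Hence
$\nabla_\partial^re_l$ is a combination of the $\nabla_\partial^ie_l$, $i<r$,
with coefficients of norm at most $\delta^r$.  The largest minors of our two
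matrices thus differ in $|\cdot|_y$ by a factor of at most $\delta^{r^2}$.
All norms on a finite-dimensional $C$-vector space are equivalent, so the
ratio in \eqref{eq:weil} is at most a constant times $\rho(z)^{-r^2}$.
\end{proof}

\section{Existence of convergent connections}
\label{sec:existence}

\begin{thm}[Minimum principle]\label{thm:minimum}
Assume that $E$ has a connection, and let $F$ be a nonzero polynomial on $A$.
There is an affinoid domain $\Omega$ in an affine subspace of $A$ such that
$F$ has no zero on $\Omega$ and
\[
   \sup_{z\in\Omega(C)}\rho(z)=1 .
\]
\end{thm}

\begin{proof}
We first construct $\Omega$.  After replacing $F$ by a multiple, we may
assume that it vanishes outside $A^\circ$.  Take $f_1,\dots,f_d$ from
Proposition~\ref{prop:moderate}.  At a general point of $A$ their
differentials are independent and $F\neq0$.  Through this point there is an
affine subspace $V$ of dimension $d$ on which the $f_i$ remain algebraically
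independent.  The coordinates $z_1,\dots,z_d$ of $V$ and the function $1/F$
are algebraic over $C(f_1,\dots,f_d)$.  They are therefore integral over
$C[f_1,\dots,f_d][1/J]$ for some nonzero $J\in C[f_1,\dots,f_d]$.  In
particular, $F$ has no zero on $V$ where $J\neq0$.

The polynomial $J$ is moderate.  After scaling, $|J|\leq\rho^{-N}$.  Choose
$\varepsilon=p^{-e}$ with $N\varepsilon\leq1/2$, and then
$\sigma\in|C^\times|$ so small that
\[
   W=\{z\in V(C):\ \rho(z)\,|J(z)|^\varepsilon\geq\sigma\}
\]
is nonempty.  On $W$ we have $\rho\geq\sigma^2$ and
$|J|\geq\sigma^{1/\varepsilon}$.  So the $f_i$ and $1/J$ are bounded on $W$,
and by integrality so are the $z_i$.  Choose $q\in C^\times$ such that the
functions $qz_i$ and $q/J$ have absolute value at most $p^{-1}$ on $W$.  Put
\[
   \Omega=\{z\in V:\ |qz_i|\leq1\text{ for all }i,\ |q/J|\leq1\}.
\]

Suppose that $\rho(z)\leq\lambda<1$ on $\Omega(C)$.  For $z\in\Omega(C)$, let
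$b(z)=b(E,\nabla_z,\rho(z))$.  By Proposition~\ref{prop:symbol}(2) and (3),
$b(z)$ is a nonzero point of the image $Z$ of
\[
   \prod_iB_{r_i}\longrightarrow B_r,\qquad(b^{(i)})_i\longmapsto
   \prod_i(b^{(i)})^{m_i}.
\]
Since $\Omega$ is bounded, part (1) of that proposition gives one integer
$a\geq e$ for which \eqref{eq:symbol} holds for all $z\in\Omega(C)$.

We now express the radius by $d$ polynomials.  Choose finitely many $C$-points
$x_j$ of charts, with coordinates $t_j$, such that no nonzero section of
$\omega^i$, $i\leq r$, vanishes at all their reductions $\overline x_j$.  The
map
\[
   \operatorname{ev}\colon b\longmapsto
   \Bigl(\bigl(b_i/(\dlog t_j)^i\bigr)(\overline x_j)^{p^a}\Bigr)_{i,j}
\]
is injective on $B_r$.  Give the coordinate $(i,j)$ of its target weight $i$.
The closure of $\operatorname{ev}(Z)$ is a weighted cone of dimension at most
$d$.  By graded Noether normalization, there are $d$ weighted homogeneous
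polynomials over $k$, of a common degree $\nu>0$, whose only common zero on
this cone is the origin.  Lift them to homogeneous polynomials over $\cO_C$.
For the variable $(i,j)$, substitute the coefficient of $Y^{r-i}$ in
$\det(Y-G_{p^a}(x_j))$.  We obtain polynomials $P_1,\dots,P_d$ on $V$.  By
\eqref{eq:symbol}, the numbers $P_l(z)/\mu_a^\nu$ are integral and one of
them is a unit; here $\mu_a$ is attached to $\rho(z)$.  Thus
\begin{equation}\label{eq:radius}
   \max_l|P_l(z)|=\bigl(\kappa\,\rho(z)^{-p^a}\bigr)^\nu
   \qquad(z\in\Omega(C)).
\end{equation}

Consider the morphism
\[
   \Phi=J^{-\nu\varepsilon p^a}(P_1,\dots,P_d)\colon
   \Omega\longrightarrow\mathbb A^d .
\]
By \eqref{eq:radius}, $W$ is exactly the inverse image of the closed polydisc
$\mathbb D$ of radius $(\kappa\sigma^{-p^a})^\nu$.  So $W$ is a nonempty
affinoid domain in $V$, and it has dimension $d$.  The functions $qz_i$ and
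$q/J$ are affinoid generators of $\cO(W)$ over $\cO(\mathbb D)$, and they
have supremum norm less than $1$.  Hence $W\to\mathbb D$ is finite
\cite[6.3.2, Thm.~2]{BGR84}.  The dimensions agree, so it is surjective.  A
point above the origin contradicts \eqref{eq:radius}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The equivalence of (1) and (2) is Weil's theorem.  The vanishing of the
Atiyah class is insensitive to field extensions, so each of (3) and (4)
implies (2).  Assume (2), let $F$ be a nonzero polynomial on $A$, and take
$\Omega$ from Theorem~\ref{thm:minimum}.

To prove (3), choose $\rho\in|C^\times|$ with $\lambda<\rho<1$, and
$z\in\Omega(C)$ with $\rho(z)\geq\rho$.  Every $E\otimes H_y$ has a
$\rho$-adapted lattice for $\nabla_z$.  By Lemma~\ref{lem:estimates},
adaptedness is a bound on finitely many operators.  These are polynomials in
$z$ whose coefficients are bounded operators.  The same lattices are
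therefore adapted for all points near $z$, and $A(\overline K)$ is dense in
$A(C)$.

To prove (4), choose $\rho_1<\rho_2<\cdots$ in $|C^\times|$ tending to $1$.
By Proposition~\ref{prop:lattice}, Lemma~\ref{lem:estimates} and
\eqref{eq:coordinate}, there are constants $c_j$ such that every
$z\in\Omega(C)$ with $\rho(z)\geq\rho_j$ satisfies
\begin{equation}\label{eq:closed}
   |G_n(x)|\leq c_j\rho_j^{-n}\qquad
   \text{for all }n,\text{ all charts }\fU\text{ of the cover, and all }
   x\in\fU_C(C).
\end{equation}
The entries of $G_n(x)$ are polynomials in $z$.  Thus \eqref{eq:closed}
defines a closed subset of the Berkovich spectrum of $\Omega$, which is
compact \cite[Thm.~1.2.1]{Ber90}.  By Theorem~\ref{thm:minimum}, finitely
many of these subsets always have a common point.  Hence all of them do.

Let $C'$ be the completed residue field of such a point.  We obtain a
connection on $E_{C'}$ at which $F$ does not vanish and which satisfies
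\eqref{eq:closed} for all $j$.  The $k$-points of $\fU_k$ remain Zariski
dense after extension of the residue field, so the $C$-points compute the
supremum norm on $\fU_{C'}$.  The connection is therefore convergent.  This
proves (4) and the last assertion.
\end{proof}

\begin{cor}[The bundles underlying convergent isocrystals]
\label{cor:isocrystals}
Let $X_0$ be a smooth projective geometrically connected curve of positive
genus over the residue field of $K$, and let $X$ be the generic fibre of any
smooth projective lifting.  A vector bundle $E$ on $X$ underlies a convergent
isocrystal on $X_0$, after a complete extension of $K$, if and only if all
indecomposable summands of $E_{\overline K}$ have degree zero.  This applies
to every semistable bundle of degree zero.
\end{cor}
\begin{proof}
For a smooth model, convergent connections are convergent isocrystals.  A
direct summand of a semistable bundle of degree zero has degree zero.
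\end{proof}

\begin{cor}[Density in the moduli space]\label{cor:moduli}
For every $X$ as in Theorem~\ref{main} and every $r$, each nonempty Zariski
open subset of $\cM_r$ contains the class of a convergent connection defined
over a complete extension of $K$.
\end{cor}
\begin{proof}
Choose a connection $(E,\nabla)$ over $C$ whose class lies in the open
subset.  Its inverse image in $\Conn(E)$ is open and nonempty, so the last
assertion of Theorem~\ref{main} applies.
\end{proof}

\begin{rmk}[Comparison with the complex case]
The analogy with \cite{NS65} concerns existence only.  A stable bundle of
degree zero has one unitary flat connection, whereas its convergent
connections are Zariski dense in $\Conn(E)$.  Convergence also does not force
semistability.  For $g\geq2$, the nonsplit extension of $\vartheta^{-1}$ by a
theta characteristic $\vartheta$ is unstable and satisfies condition (1) of
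Theorem~\ref{main}.
\end{rmk}

\begin{ex}[A finite extension does not suffice]
\label{ex:supersingular}
Let $X$ be an elliptic curve over $\mathbb Q_p$ with good supersingular
reduction, and let $E$ be a line bundle of degree zero and infinite order.
Let $K/\mathbb Q_p$ be finite, and let $\Gamma$ be the group of isomorphism
classes of convergent connections of rank one on $X_K$.

In rank one, all lattices in $E\otimes H_y$ differ by scalars in $C^\times$.
Proposition~\ref{prop:lattice} therefore shows that a convergent connection
is regular on an integral model of its line bundle.  Thus $\Gamma$ is a
subgroup of the $\cO_K$-points of the universal vector extension of
$\operatorname{Pic}^0$.  This compact group is the product of a finite group
and a finite free $\mathbb Z_p$-module.

Multiplication by $p$ is a finite universal homeomorphism of the special
fibre, so $[p]^*$ is an autoequivalence on convergent isocrystals
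\cite[Cor.~4.10]{Ogu84}.  On connections of rank one it is the $p$-th tensor
power.  Hence $\Gamma$ is $p$-divisible, and therefore finite.  It follows
that $E$ has no convergent connection over any finite extension of
$\mathbb Q_p$, although it satisfies all the conditions of
Theorem~\ref{main}.
\end{ex}

\section*{Declaration on the use of generative AI}
This article, including its proofs, was written by a generative AI model.  It
has not been refereed.

\end{document}
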